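\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\V{\mathbb{V}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\JJ{\mathcal{J}}
\def\KK{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\newtheorem*{thmm}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{df}[subsection]{Definition}
\newtheorem{lm}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{\bf Euler characteristics and Hodge numbers of Lagrangian Prym fibrations from Del Pezzo surfaces}
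\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anticanonical curves of a Del Pezzo surface of degree $d$, lifted to a K3 double cover, define a relative compactified Prym variety $\PP$ of dimension $2d$.
Its Euler characteristic is determined for the blowups of the plane of every degree $2\le d\le 8$, by a trace formula of Yau--Zaslow type.
For $d=3$ and $d=4$, where $\PP$ is an orbifold, all the Hodge numbers are found.
In particular Matteini's 6-fold has even Betti numbers $1,17,160,1243,160,17,1$ and Euler characteristic $1599$, which corrects the earlier value $2283$.
\end{abstract}

\section*{Introduction}

All varieties are defined over the complex numbers.

Irreducible symplectic varieties are the singular counterpart of hyperk\"ahler manifolds.
One way to produce them is to compactify a family of Prym varieties.
If a K3 surface $S$ has an antisymplectic involution $\tau$, the composition of $\tau^*$ with duality is a symplectic involution $\eta$ of the relative compactified Jacobian $\JJ$ of an invariant ample linear system.
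A component $\PP$ of its fixed locus has a Lagrangian fibration in Prym varieties.

The basic series of examples arises when $Y=S/\tau$ is a Del Pezzo surface of degree $d$ and the curves are anticanonical.
For $d=2$ one gets the 4-fold of Markushevich and Tikhomirov \cite{MT}, whose Euler characteristic is $212$ (Remark 5.5 \cite{M}).
Matteini treats $d=3$ in \cite{M}.
His main theorem describes the singularities of this 6-fold, and states that it is simply connected, with $h^{2,0}=1$ and $\chi=2283$.

Brakkee, Camere, Grossi, Pertusi, Sacc\`a and Viktorova prove that the normalization of $\PP$ is irreducible symplectic for $3\le d\le 8$ (Corollary 7.7 \cite{BCG}).
They leave open the computation of the Euler characteristic and of the other topological invariants.
Carini \cite{Ca} studies the quotient $\JJ/\eta$, and exhibits $2^{2d+2}$ isolated fixed points of $\eta$.
Kong and Sawon \cite{KS} find the Hodge numbers of the analogous 4-fold attached to an Enriques surface.

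We compute the Euler characteristic in all these degrees, and the whole Hodge diamond in dimensions 6 and 8.

\begin{thmm}
Let $Y$ be the blowup of $\P^2$ at $9-d$ points, $2\le d\le 8$, and let $S\to Y$ be a K3 double cover, the pair being very general.
Let $\PP\subset\JJ$ be the relative Prym variety of $|-K_Y|$. Then
\begin{itemize}
\item[$i)$] $\Fix(\eta)$ is the disjoint union of $\PP$ and $2^{d+1}(2^{d+2}-1)$ points, and the normalization of $\PP$ is a homeomorphism.
For $d\le4$ the singularities of $\PP$ are of type $\C^{2d-2r}\times(\C^2)^r/G_r$, $2\le r\le d$, where $G_r$ changes the sign of an even number of factors.
\item[$ii)$] The Euler characteristic of $\PP$ is
$$\begin{array}{c|ccccccc}
d&2&3&4&5&6&7&8\\ \hline
\chi(\PP)&212&1599&10760&66214&379217&2048270&10541224
\end{array}$$
\item[$iii)$] For $d=3$ the odd cohomology vanishes, $(b_2,b_4,b_6)=(17,160,1243)$, and
$$h^{2,0}=1,\quad h^{1,1}=h^{3,1}=15,\quad h^{2,2}=128,\quad h^{3,3}=955.$$
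\item[$iv)$] For $d=4$ the odd cohomology vanishes, $(b_2,b_4,b_6,b_8)=(18,177,1266,7836)$, and
\begin{gather*}
h^{2,0}=h^{4,0}=1,\quad h^{1,1}=h^{3,1}=16,\quad h^{2,2}=143,\\
h^{4,2}=144,\quad h^{3,3}=944,\quad h^{4,4}=5628.
\end{gather*}
\end{itemize}
The other Hodge numbers follow from $h^{p,q}=h^{q,p}=h^{2d-p,q}$.
\end{thmm}

\begin{proof}
\begin{itemize}
\item[$i)$] Theorem \ref{fix}, Theorem \ref{normal} and Corollary \ref{orb}.
\item[$ii)$] Theorem \ref{euler}.
\item[$iii)$] and $iv)$ Theorem \ref{hodge}.\qedhere
\end{itemize}
\end{proof}

The value for $d=3$ differs from the one in \cite{M}; Remark \ref{error} locates the discrepancy.
Two cases remain open.
Our trace formula needs $K_Y$ to be primitive, so it does not cover $\P^2$ and $\P^1\times\P^1$.
We also do not obtain the Hodge numbers for $d\ge5$, where non-reduced anticanonical curves appear.

Section 1 deals with the anticanonical curves and their contacts with the branch locus.
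In Section 2 we define $\PP$ and count the isolated fixed points, and in Section 3 we study the strictly semistable points.
In Section 4 we prove the trace formula, a twisted version of Beauville's count of rational curves \cite{B}.
Section 5 derives the Euler characteristics from it, and Section 6 contains the Hodge numbers.

\section{K3 surfaces double covers of Del Pezzo surfaces}

In this section we fix the notation and describe how the anticanonical curves meet the branch locus.

\medskip

Put $K=K_Y$. Let $\pi:S\to Y$ be branched along $B=\{b=0\}\in|-2K|$, with involution $\tau$ and ramification curve $R$.
The curve $B\cong R$ has genus $d+1$, and restriction identifies $|-K|\cong\P^d$ with $|K_B|$.
The invariant members of $|-\pi^*K|$ are $R$ and the curves $C=\pi^*C'$ with $C'\in|-K|$.
As $(Y,B)$ is very general, $\Pic S=\pi^*\Pic Y$ has rank $10-d$.
Moreover the anti-invariant part $T$ of $H^2(S,\Q)$, of dimension $12+d$, has Hodge group $SO(T)$.

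The degree of $\beta\in\Pic Y$ is $-K\cdot\beta$, and $\beta<\beta'$ means that $\beta'-\beta$ is effective and non-zero.
We call $\beta$ a \emph{rational class} if $0<\beta<-K$ and $|\beta|$ has an integral member.
Since $h^0(K+\beta)=0$, this member is smooth and rational.
Hence $\beta^2=\deg\beta-2$, $\dim|\beta|=\deg\beta-1$ and $|\pi^*\beta|=\pi^*|\beta|$.

\begin{lm}\label{split}
Every irreducible component $D$ of an anticanonical curve has irreducible preimage in $S$.
For $d\le4$ all the anticanonical curves are reduced.
\end{lm}

\begin{proof}
If $\pi^*D=\Gamma+\tau\Gamma$, then $\Gamma$ and $\tau\Gamma$ have the same class.
As $K$ is primitive, $D<-K$. So $\Gamma\cong\P^1$ and $\Gamma\cdot\tau\Gamma=-2$, which is impossible.

If $-K-2D$ is effective, then $d>2\deg D$.
If moreover $d\le4$, then $D$ is a line, $-K-D$ is nef, and $0\le(-K-D)\cdot(-K-2D)=d-5$, a contradiction.
\end{proof}

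For a reduced $C'\in|-K|$, let $p(C')$ be the dimension of the Prym variety of the normalized cover $\tilde C\to\tilde C'$.

\begin{lm}\label{severi}
Let $Z\subset|-K|$ be an irreducible family of reduced curves on which $p$ is constant. Then $\dim Z\le p$.
If equality holds, the generic $C'\in Z$ is at worst nodal, and $B$ avoids its nodes and meets it with multiplicities at most $2$.
\end{lm}

\begin{proof}
Let $r$ be the number of rational components of $C'$.
Then $C'$ has Kodaira type $I_r$, $II$, $III$ or $IV$.
The curves of type $I_r$ depend on $d-r$ parameters, and the others on fewer, because $Y$ is general.

Suppose that $b$ has on $\tilde C'$ exactly $z$ distinct zeros over smooth points and $u$ over singular points, and that $o$ of all these zeros have odd order.
By Lemma \ref{split}, $p=o/2-r$.
Also $z+u\le d+o/2$, with equality only if all the orders are at most $2$.

The section $b|_{C'}$ is determined by its zeros and by one scalar for each connected component of $C'-B$.
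If $u=0$, there is one scalar and the zeros satisfy a non-trivial condition in $\Pic C'$, which leaves at most $z$ parameters.
If $u>0$, there are at most $u$ scalars, and only $u/2$ when $C'$ is nodal.

The restriction $H^0(Y,-2K)\to H^0(C',-2K)\cong\C^{2d}$ is onto.
So the pairs $(C',b)$ with given discrete data form a family of dimension at most
$$h^0(-2K)+(d-r)+(d+o/2)-2d=h^0(-2K)+p,$$
with equality only in the stated case. Taking the fiber over a general $b$ gives the lemma.
\end{proof}

\begin{lm}\label{theta}
Exactly $2^d(2^{d+1}-1)$ anticanonical curves cut an even divisor on $B$.
They are smooth and simply tangent to $B$ at $d$ points.
\end{lm}

\begin{proof}
Suppose first that such a curve $C'$ is non-reduced.
Since $K$ is primitive, it has a component $D$ of odd multiplicity $m$. Put $e=\deg D$.
By Lemma \ref{split}, $b|_D$ has at least two zeros of odd order, and each of them must lie on another component of odd multiplicity.
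Now $D\cdot(C'-mD)=e-m(e-2)$.
If $m=1$ this number is $2$, so $D$ meets only components of multiplicity one, and $C'$ is reduced by connectedness.
Thus all the odd multiplicities are at least $3$.
Then $e-m(e-2)\ge6$, so they are all at least $5$, and $d\ge10$, a contradiction.

Hence $C'$ is reduced, and the zeros of odd order on $\tilde C'$ lie over singular points.
There are at most two on each component, so $p=0$.
By Lemma \ref{severi} for $Z=\{C'\}$, the curve $B$ avoids the singular points.
So there are no zeros of odd order, and $C'$ is smooth by Lemma \ref{split}.
Lemma \ref{severi} also shows that the tangencies are simple and that these curves are finite in number.
Therefore every effective theta characteristic of $B$ has $h^0=1$, and the curves correspond to the odd ones.
\end{proof}

\section{Construction of $\PP$}

In this section we define $\PP$ and determine the stable fixed points of $\eta$.

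\medskip

For an effective class $\beta$, let $\JJ_\beta$ be the moduli space of $(-\pi^*K)$-semistable sheaves of rank $0$ with $c_1=\pi^*\beta$ and $\chi=K\cdot\beta$.
All these sheaves have the same slope.
The stable locus $\JJ^s_\beta$ is smooth and symplectic of dimension $2\beta^2+2$.
As in Section 2 \cite{M}, the functors
$$j(\FF)=\mathcal{E}xt^1_S(\FF,\pi^*K),\qquad \D=j\circ\tau^*$$
preserve semistability, and $\D$ induces a symplectic involution $\eta$ of $\JJ_\beta$.

\begin{df}
We put $\JJ=\JJ_{-K}$.
The relative Prym variety $\PP\subset\JJ$ is the closure of the union of the Prym varieties of the smooth curves of $\pi^*|-K|$.
Its stable locus is denoted by $\PP^s$.
\end{df}

Theorems \ref{fix} and \ref{normal} show that $\PP$ is a connected component of $\Fix(\eta)$, which is the definition used in \cite{M}.

If $\FF$ is stable and fixed, an isomorphism $\phi:\FF\to\D\FF$ satisfies $\D\phi=\pm\phi$.
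When $R\not\subset\supp\FF$, it restricts to a perfect pairing on the torsion $\OO_R$-module $\FF|_R$, symmetric for one sign and skew for the other.
We call $\phi$ and $\FF$ \emph{symmetric} or \emph{skew} accordingly.
In the skew case $\FF|_R$ has the form $M\oplus M$.
In particular fixed line bundles are symmetric.

\begin{lm}\label{rat}
Let $0<\beta<-K$. Then $\JJ^s_\beta$ is non-empty if and only if $\beta$ is a rational class.
In this case all its points are fixed and symmetric.
\end{lm}

\begin{proof}
Let $\FF\in\JJ^s_\beta$, where $\beta$ is not a line.
For every line $E$, stability gives $2\beta\cdot E=\dim\Ext^1(\FF,\OO_{\pi^*E}(-2))\ge0$.
So $\beta$ is nef.
It is not a proper multiple of a conic class, because a non-primitive isotropic Mukai vector carries no stable sheaf.
Hence $|\beta|$ has an integral member.

Conversely, if $\beta$ is rational, then $\JJ^s_\beta$ is irreducible \cite{KLS}.
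Its generic point is a line bundle on a double cover of $\P^1$, and such a line bundle is fixed.
\end{proof}

\begin{lm}\label{sign}
Let $\FF\in\JJ^s$ be a fixed point whose support is not $R$.
At $\FF$, the fixed locus has dimension $2d$ if $\FF$ is symmetric, and $0$ if $\FF$ is skew.
\end{lm}

\begin{proof}
Let $\epsilon=1$ in the symmetric case and $\epsilon=-1$ in the skew case.
Through $\phi$, the space $\Ext^*(\FF,\FF)$ is the cohomology of $\FF\otimes^L\tau^*\FF\otimes\pi^*K^{-1}[-1]$.
Up to a universal sign, $\D$ acts on it as $\epsilon$ times the involution which covers $\tau$ and exchanges the two factors.

The equivariant Chern character of $\FF\otimes^L\tau^*\FF$ along $R$ is the second Adams operation applied to $\mathrm{ch}(\FF|_R)$, that is $4d$ times a point.
By the holomorphic Lefschetz formula, the alternating trace is therefore $2d\epsilon$, up to a universal sign.
The signs of the action on $\Ext^0$ and $\Ext^2$ are also universal.
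So the trace of $d\eta$ on $\Ext^1(\FF,\FF)$ is $\lambda+2d\epsilon\lambda'$, with $\lambda,\lambda'$ independent of $d$ and $\FF$.
At a line bundle on a smooth curve it equals $2d-2$, so $\lambda=-2$ and $\lambda'=1$.
We conclude because $\dim\JJ=2d+2$.
\end{proof}

\begin{thm}\label{fix}
The locus $\PP^s$ consists of the symmetric stable sheaves.
Its complement in $\Fix(\eta)\cap\JJ^s$ consists of $N_d=2^{d+1}(2^{d+2}-1)$ isolated points.
\end{thm}

\begin{proof}
The symmetric stable locus is symplectic of pure dimension $2d$.
The fibers of the support map are isotropic, by \cite{Ms} applied to the moduli space for a nearby generic polarization.
So every component dominates $\P^d$.
As the kernel of $1+\tau^*$ is connected for a ramified cover of smooth curves, there is only one component.

Over $R$ the fixed points are the $4^{d+1}$ points of $J(R)[2]$.

If $\FF$ is skew with support $C=\pi^*C'$, then $\FF|_R$ has even length at each point, so $C'$ is one of the curves of Lemma \ref{theta}.
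Moreover $\FF|_R$ is not cyclic at any of the $d$ nodes of $C$.
Hence $\FF$ is the direct image of a line bundle $L$ on $\tilde C$, which is a connected \'etale double cover of $C'$, defined by a point $\delta$ of order two.
By duality, $\FF$ is fixed if and only if $\Nm L$ equals $K|_{C'}$ or $K|_{C'}\otimes\delta$.
The two cases correspond to the two linearizations of the pullback of $K$, so they give opposite signs.
Each has two solutions, because $\Nm$ is an isogeny of degree $2$.
In total we get $4^{d+1}+2\cdot2^d(2^{d+1}-1)=N_d$ points.
\end{proof}

\section{Singularities of $\PP$}

In this section we study $\PP$ at the strictly semistable points by means of the Kuranishi map.

\medskip

Let $\FF=\bigoplus_i\FF_i\otimes U_i\in\JJ$ be polystable and not stable, where the $\FF_i\in\JJ^s_{\beta_i}$ are distinct.
By Lemma \ref{rat} the classes $\beta_i$ are rational, and $\FF$ has a symmetric isomorphism $\phi$.
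This amounts to a non-degenerate quadratic form on each $U_i$, so it is unique up to automorphisms.
It induces an involution $\sigma$ of $W=\Ext^1(\FF,\FF)$ and of $G=\prod GL(U_i)$, with $G^\sigma=\prod O(U_i)$ and
$$W^\sigma=\bigoplus_{i}\Ext^1(\FF_i,\FF_i)\otimes\Sym^2U_i\ \oplus\ \bigoplus_{i<k}\Ext^1(\FF_i,\FF_k)\otimes U_i\otimes U_k.$$
From $\beta_i^2+2=\deg\beta_i$ we get $\dim W^\sigma-2\dim G^\sigma=2d$.

Since $G\rtimes\langle\sigma\rangle$ is reductive, the Kuranishi map (Section 2 \cite{KLS}) can be chosen equivariant for it.
It then restricts to $\kappa:W^\sigma\to\mathrm{Lie}(G^\sigma)^*$, whose quadratic part is the moment map $\mu$.
The quotient $[\kappa^{-1}(0)/G^\sigma]$ is a local model of the stack $\mathfrak P$ of semistable sheaves with a symmetric $\phi$.

\begin{thm}\label{normal}
Every strictly semistable point of $\JJ$ lies on $\PP$, and the normalization of $\PP$ is bijective.
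\end{thm}

\begin{proof}
By the local model, $\mathfrak P$ has dimension at least $2d$ everywhere.
The polystable sheaves of the same type as $\FF$ form a stratum of dimension $2s$, where $s=\sum(\deg\beta_i-1)\le d-2$.
The $G^\sigma$-invariants of $W^\sigma$ also have dimension $2s$. Let $W'$ be their symplectic complement.

The nullcone of $\mu^{-1}(0)$ is isotropic in $W'$.
Indeed it is a finite union of sets $G^\sigma\cdot(W_{>0}\cap\mu^{-1}(0))$, where $W_{>0}$ is the positive weight space of a one-parameter subgroup.
Each $W_{>0}$ is isotropic, and the orbits are orthogonal to $\mu^{-1}(0)$.
Passing to tangent cones, the nullcone of $\kappa^{-1}(0)$ has dimension at most $\frac12\dim W'$.
So the fiber of $\mathfrak P\to\JJ$ over $\FF$ has dimension at most $\frac12\dim W'-\dim G^\sigma=d-s$.
The preimage of the stratum then has dimension at most $d+s\le2d-2$.

Therefore the stable locus is dense in $\mathfrak P$, which proves the first claim.
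Moreover $\mathfrak P$ is a local complete intersection which is smooth in codimension one, so it is normal.
Its good moduli space is normal and finite over $\JJ$ by \cite{Lu}, so it is the normalization of $\PP$.
It injects into $\JJ$ by the uniqueness of $\phi$.
\end{proof}

\begin{cor}\label{orb}
Let $d\le4$. At a polystable sheaf with $r\ge2$ summands, $\PP$ has analytic type $\C^{2d-2r}\times(\C^2)^r/G_r$.
\end{cor}

\begin{proof}
By Lemma \ref{split} all the $U_i$ are lines, so $G^\sigma=\{\pm1\}^r$ and $\kappa=0$.
Since $\beta_i\cdot(-K-\beta_i)=2$, the supports form a cycle.
Hence $W^\sigma/G^\sigma$ is the stated quotient.
The $G_r$-invariants are generated by the quadratic forms on each factor and by the $r$-linear forms.
These are restrictions of $G$-invariants of $W$, so $W^\sigma/G^\sigma$ embeds in $W/\!/G$.
\end{proof}

\section{A trace formula for $\eta$}

In this section we let $\eta$ act on the cohomology of a symplectic resolution of $\JJ_\beta$, although it need not lift to an automorphism, and we compute its trace in two ways.

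\medskip

The Ext-quiver of a polystable sheaf $\FF=\bigoplus\FF_i\otimes U_i\in\JJ_\beta$ has $\beta_i^2+1$ loops at the vertex $i$, and $2\beta_i\cdot\beta_k$ arrows between $i$ and $k$.
Let $A_\FF(q)$ be its Kac polynomial for the dimension vector $(\dim U_i)$, which counts the absolutely indecomposable representations over $\mathbb F_q$.
It is given explicitly by Hua's formula \cite{Hu}. Put
$$n=\beta^2+1,\qquad t(\FF)=(-1)^nA_\FF(-1).$$
For a stable sheaf $A_\FF(1)=t(\FF)=1$.

If $\beta$ is primitive, a nearby generic polarization gives a smooth moduli space $X$ of $K3^{[n]}$-type and a morphism $f:X\to\JJ_\beta$.
We need three known facts about its fibers.
\begin{itemize}
\item[1)] $f^{-1}(\FF)$ is the central fiber of a smooth Nakajima variety of the Ext-quiver (Theorem 1.1 \cite{AS}).
\item[2)] It has no odd cohomology, and $A_\FF(q)=\sum_i b_{2i}(f^{-1}(\FF))\,q^{n-i}$ (\cite{CV}, and \cite{Da} for quivers with loops).
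\item[3)] Its cohomology is generated by the characteristic classes of the tautological bundles \cite{MN}.
\end{itemize}
Fact 3) is stated in \cite{MN} for framed quivers, and the unframed case follows.
Indeed the projectivization of a tautological bundle embeds in a framed variety, with the relative cotangent bundle as normal bundle.
Pushing a class forward to the framed variety, restricting it back and integrating along the fibers multiplies it by $\pm\dim U_i$.

Define integers $c_n$, depending on $d$, by
\begin{equation}\label{cn}
\sum_{n\ge0}c_nz^n=\Big(\sum_{m\in\mathbb Z}z^{m^2}\Big)^{d+4}\prod_{m\ge1}(1-z^{2m})^{-12},
\end{equation}
and put $c_n=0$ for $n<0$.

\begin{thm}\label{trace}
Let $\beta$ be $-K$ or a primitive rational class of degree at least $4$. Then
$$\int_{\Fix(\eta)\subset\JJ_\beta}t(\FF)\,d\chi=c_n.$$
\end{thm}

\begin{proof}
We lift $\eta$ to $Rf_*\Q$, and then find the local traces and the global trace.
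The theorem follows from the Lefschetz formula for an involution acting on a constructible complex.
\begin{itemize}
\item[$i)$] \emph{The lift.}
The definitions of $\JJ_\beta$ and $j$ make sense with any ample class $\alpha$ in place of $-K$.
If $\beta$ is rational, the integral does not depend on $\alpha$.
Indeed $\eta$ is the identity, and the fibers of the support maps for two choices are identified, together with the polystable types, by a line bundle of suitable multidegree.

So we may assume that no class $0<\beta'<\beta$ lies in $\Q\alpha+\Q\beta$.
If $\beta$ is ample, in particular if $\beta=-K$, we take $\alpha=\beta$.
Otherwise $d\le7$, so $\Pic Y$ has rank at least $3$ and a generic $\alpha$ works.

Let $S_\lambda$ be a general one-parameter deformation of $S$ keeping $\pi^*\alpha$ and $\pi^*\beta$ algebraic.
For small $\lambda\ne0$ all the semistable sheaves are stable.
Deforming the sheaves parametrized by $X$ gives a smooth proper family with central fiber $X$.
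It maps to the relative moduli space, isomorphically for $\lambda\ne0$.
Hence $Rf_*\Q$ is the complex of nearby cycles.
The involution $j$ acts on the relative moduli space, and so on $Rf_*\Q$.
The involution $\tau^*$ acts on $X$ itself, as it fixes every polarization.
Their composition is the required lift.

\item[$ii)$] \emph{The local traces.}
Let $\FF$ be fixed. By Lemma \ref{rat} each $\FF_i$ is fixed, so $\D$ acts on $G=\prod GL(U_i)$ by inverse transposition.
By 3), the ring $H^*(f^{-1}(\FF))$ is a quotient of $H^*(B(G/\C^*))$.
These classes extend to the nearby fibers, through a Luna slice of the relative Quot scheme, so the quotient map is equivariant.
Therefore $\eta$ acts on $H^{2i}(f^{-1}(\FF))$ by $(-1)^i$.
By 2), its trace is $t(\FF)$.

\item[$iii)$] \emph{The global trace.}
Let $\Lambda$ be the Mukai lattice and $v$ the Mukai vector.
The ring $H^*(X,\C)$ is generated by the K\"unneth components $u_i(x)\in H^{2i}$, $x\in\Lambda_\C$, of the Mukai vector of the universal class, normalized by $u_1(v)=0$ \cite{Ma1}.
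An isometry $g$ of $\Lambda$ sending $v$ to $v'$ induces an isomorphism between the cohomology rings of the two moduli spaces, sending $u_i(x)$ to $u'_i(gx)$ (Theorem 1.2 \cite{Ma2}).

By Zariski density we get a graded representation of $O(v^\perp_\C)$ on $H^*(X,\C)$, isomorphic to the one on $H^*(S^{[n]},\C)$.
Its restriction to $O(H^2(S,\C))$ is the natural action on the G\"ottsche--Soergel decomposition \cite{GS}, because this holds for the monodromy group of $S$.

Our lift replaces the universal class by its image under $\D$.
So it sends $u_i(x)$ to $(-1)^iu_i(gx)$, where $g(x)=-\tau^*x^\vee e^{-\pi^*\alpha}$.
The involution $g$ fixes $v$, and is conjugate to the one which is $1$ on $\Pic S$ and $-1$ on its orthogonal complement.
Thus it is conjugate in $O(v^\perp_\C)$ to an element of $O(H^2(S,\C))$ with $8-d$ eigenvalues $1$ and $14+d$ eigenvalues $-1$.
Taking the sign $(-1)^i$ into account, the trace is the coefficient of $z^n$ in
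$$\prod_{m\ge1}\big(1-(-z)^m\big)^{d-8}\big(1+(-z)^m\big)^{-16-d}.$$
This is (\ref{cn}), by Gauss' identity $\prod_m\frac{1-(-z)^m}{1+(-z)^m}=\sum_m z^{m^2}$.\qedhere
\end{itemize}
\end{proof}

We also need the untwisted formula.

\begin{lm}\label{untw}
For every rational class $\beta$ we have $\int_{\JJ_\beta}A_\FF(1)\,d\chi=\chi(S^{[n]})$.
\end{lm}

\begin{proof}
If $\beta$ is primitive, the integral is $\chi(X)$ by 2).
In general it is the Euler characteristic of the BPS sheaf of $\JJ_\beta$, whose stalk at $\FF$ has Euler characteristic $A_\FF(1)$ \cite{Da,DHS}.
For one-dimensional sheaves on a K3 surface, the cohomology of this sheaf depends neither on the polarization \cite{To} nor on $\chi$ \cite{DHK}.
For $\chi=1$ and a generic polarization, it is the cohomology of a manifold of $K3^{[n]}$-type.
\end{proof}

The non-primitive case is used only for $d=7,8$.

\section{Euler characteristic of $\PP$}

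In this section we evaluate the contribution of the strictly semistable sheaves to the trace formula, and we obtain $\chi(\PP)$.

\medskip

\begin{lm}\label{half}
Suppose that $\FF_0$ has multiplicity one in $\FF$.
Then $t(\FF)=0$, unless $\FF=\FF_0\oplus\GG^{\oplus2}$ with $\GG\in\JJ_\gamma$ for some $\gamma$.
In that case, if $\beta_0\cdot\gamma=1$, then $t(\FF)=A_\GG(1)$.
\end{lm}

\begin{proof}
Treating the vertex $0$ as a framing, $f^{-1}(\FF)$ is the central fiber $\mathfrak L(\mathbf v,2\mathbf w)$ of a framed quiver variety, where $v_i=\dim U_i$ and $w_i=\beta_0\cdot\beta_i$.
Let $\iota$ be complex conjugation followed by the exchange of the two halves of the framing.
The exchange lies in a connected group, so $\iota$ acts on $H^{2i}$ by $(-1)^i$, by 3).
Hence $t(\FF)=\chi(\mathfrak L^\iota)$.

The circle acting with weights $1$ and $-1$ on the two halves commutes with $\iota$.
Its fixed locus is the disjoint union of the products $\mathfrak L(\mathbf v',\mathbf w)\times\mathfrak L(\mathbf v-\mathbf v',\mathbf w)$, and $\iota$ exchanges the factors.
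So $t(\FF)=\chi(\mathfrak L(\mathbf v/2,\mathbf w))$ if $\mathbf v$ is even, and $t(\FF)=0$ otherwise.
If $\mathbf w\cdot\mathbf v/2=1$, the framing is a single arrow to a vertex of dimension one, and removing it does not change the Kac polynomial.
\end{proof}

For $d=7,8$ let $H$ be the pullback of a line of $\P^2$.
For $d=7$ we write $(x,y,z)=xE_1+yL+zE_2$, where $E_1,L,E_2$ is the chain of three lines.
Then $-K=(2,3,2)$. Up to symmetry, the rational classes are the lines and
$$(1,1,0),\quad H=(1,1,1),\quad(1,2,1),\quad(2,2,1),\quad2H,\quad(2,3,1).$$
For $d=8$ let $E$ be the line and $Q$ the conic class.
Then $-K=2E+3Q$, and the rational classes are $Q$, $2H$ and $E+kQ$ with $0\le k\le3$.

The only non-primitive rational class is $2H$.
A primitive rational class of degree at least $5$ is either in these lists, or is $-K$ minus a line with $d=6$.
In each case it has intersection $1$ with exactly one conic class.

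\begin{lm}\label{aj}
For a primitive rational class $\beta$ of degree $e$,
$$\chi(\JJ^s_\beta)=a_e:=c_{e-1}-24c_{e-5}.$$
The number $a':=\chi(\JJ^s_{2H})$ is $32491$ for $d=7$ and $48552$ for $d=8$.
\end{lm}

\begin{proof}
If all the multiplicities are one, $A_\FF(1)$ is the number of spanning trees of the quiver.
So for $e=2,3$ Lemma \ref{untw} reads
$$24=a_2+2(8-d),\qquad 324=a_3+2(9-d)a_2+4\tbinom{9-d}{2}.$$
This gives $a_2=2d+8=c_1$ and $a_3=2d^2+14d+36=c_2$. Clearly $a_1=1$.

Let $e\ge4$. Every polystable $\FF$ has a summand of multiplicity one: this follows from primitivity if $e=4$, and from the conic class above if $e\ge5$.
By Lemma \ref{half}, a non-stable point contributes to Theorem \ref{trace} only if $\beta=\beta_0+2\gamma$.
Comparing squares gives $\deg\gamma=2\gamma\cdot(\beta_0+\gamma)$.
Since $\deg\gamma\le3$, we get $\deg\gamma=2$ and $\beta\cdot\gamma=1+\gamma^2$.
As $\beta$ is nef, $\gamma$ is the conic class with $\beta\cdot\gamma=1$.
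The contribution is $a_{e-4}\int_{\JJ_\gamma}A_\GG(1)\,d\chi=24c_{e-5}$.

For $2H$ we use Lemma \ref{untw}, with $\chi(S^{[5]})=176256$.
Apart from loops, the quivers are trees with doubled edges.
Thus $A_\FF(1)=2^{r-1}$ for $r$ summands of multiplicity one.
The other types are chains with multiplicities
$$(2),\quad(1,2,1),\quad(2,2),\quad(1,2,1,1),\quad(2,2,2),$$
where the doubled classes are $H$ in the first, a line and a conic in the third, and lines otherwise.
Hua's formula gives respectively $2,8,8,16,29$.
Summing over the decompositions of $2H$, the difference $176256-a'$ equals
\begin{align*}
d=7:\quad&4a_5+4a_4+2\tbinom{a_3+1}2+8a_2a_3+8a_3+16\tbinom{a_2+1}2+8a_2^2+32a_2+29,\\
d=8:\quad&2a_5+2\tbinom{a_3+1}2+4a_2a_3+8\tbinom{a_2+1}2.
\end{align*}
With the values in the table below, these numbers are $143765$ and $127704$.
\end{proof}

$$\begin{array}{c|rrrrrr|rr}
d&a_2&a_3&a_4&a_5&a_6&a_7&c_{d+1}&N_d\\ \hline
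2&&&&&&&304&120\\
3&14&&&&&&1672&496\\
4&16&124&&&&&8832&2016\\
5&18&156&888&&&&45280&8128\\
6&20&192&1200&5606&&&226688&32640\\
7&22&232&1584&8008&32516&&1112831&130816\\
8&24&276&&11178&&177400&5373952&523776
\end{array}$$

\begin{lm}\label{stable}
We have $\chi(\PP^s)=c_{d+1}-N_d-m_d$, where $m_d=0$ for $d\le6$, $m_7=327$ and $m_8=7824$.
\end{lm}

\begin{proof}
By Theorems \ref{fix} and \ref{trace}, we must show that $m_d$ is the integral of $t$ over $\JJ-\JJ^s$.

If $-K=\beta_0+2\gamma$ with $\beta_0$ rational, then $2\gamma^2=\deg\gamma-1$.
Since $\deg\gamma\le3$ and $\gamma^2\equiv\deg\gamma\pmod2$, we get $\deg\gamma=3$.
So $d\ge7$, $\gamma=H$ and $\beta_0\cdot\gamma=1$.

If $\FF$ has no summand of multiplicity one, its support has a component of multiplicity at least $3$.
For $d\le6$ this component would be a line.
That is impossible, because each line meets some conic class $Q$, while $-K\cdot Q=2$.
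For $d=7$ and $d=8$ the only such types are $2E_1+3L+2E_2$ and $2E+3Q$.
By Hua's formula their Kac polynomials are
\begin{gather*}
q^8+2q^7+6q^6+11q^5+22q^4+30q^3+34q^2+23q+10,\\
q^9+q^8+3q^7+4q^6+7q^5+7q^4+7q^3+3q^2+q,
\end{gather*}
so $t=7$ and $t=4$.
These are exactly the sheaves $\FF_0\oplus\GG^{\oplus2}$ for which $\FF_0$ is a summand of $\GG\in\JJ_H$, and there $A_\GG(1)$ is $4$ and $2$ respectively.
Lemmas \ref{half} and \ref{untw} now give $m_7=324-4+7$ and $m_8=24\,(324-2+4)$.
\end{proof}

\begin{thm}\label{euler}
The Euler characteristic of $\PP$ is given by the following table.
{\small
$$\begin{array}{c|rrrrrrr}
d&2&3&4&5&6&7&8\\ \hline
\chi(\PP^s)&184&1176&6816&37152&194048&981688&4842352\\
\chi(\PP-\PP^s)&28&423&3944&29062&185169&1066582&5698872\\ \hline
\chi(\PP)&212&1599&10760&66214&379217&2048270&10541224
\end{array}$$}
\end{thm}

\begin{proof}
The first row is Lemma \ref{stable}.
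By Theorem \ref{normal}, $\PP-\PP^s=\JJ-\JJ^s$.
So $\chi(\PP-\PP^s)$ is the coefficient of $x^{-K}$ in
$$\prod_{\beta\ \mathrm{rational}}(1-x^\beta)^{-\chi(\JJ^s_\beta)}.$$
Listing the ways to write $-K$ as a sum of rational classes, we find $28$ for $d=2$, and
\begin{align*}
d=3:\quad&27a_2+45,\\
d=4:\quad&16a_3+5a_2^2+40a_2+40,\\
d=5:\quad&10a_4+5a_2a_3+15a_3+10a_2^2+30a_2+22,\\
d=6:\quad&6a_5+3a_2a_4+a_3^2+6a_4+6a_2a_3+a_2^3\\
&\quad+6a_3+6a_2^2+3\tbinom{a_2+1}2+12a_2+7,\\
d=7:\quad&2a_6+a'+2a_5(1+a_2)+a_4(1+2a_2+a_3)\\
&\quad+\tbinom{a_3+2a_2+3}3-2\tbinom{a_3+a_2+2}3+\tbinom{a_3+2}3,\\
d=8:\quad&a_7+a_3a_5+a_2\Big(a_5+a'+\tbinom{a_3+1}2\Big)+a_3\tbinom{a_2+1}2+\tbinom{a_2+2}3.
\end{align*}
Here the factors $a_1=1$ coming from lines are omitted.
For $d=7$, the binomial terms count the triples of summands with $y=1$ whose sum has $x,z\le2$.
Lemma \ref{aj} then gives the second row.
\end{proof}

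\begin{remark}\label{error}
The count of singular fibers in Theorem 5.4 \cite{M} gives the same value for $d=3$, once two numbers are amended.
A plane sextic with $6$ nodes has $96$ bitangents rather than $90$, so there are $96\cdot12-2\cdot108=936$ curves of type $o)$.
A fiber of type $n)$ has one zero-dimensional stratum rather than three, because a direct sum is semistable for only one bidegree.
The total becomes $120\cdot2+378+936+45=1599$.
\end{remark}

\section{Hodge numbers of $\PP$}

In this section $d=3$ or $d=4$, and we determine the cohomology of $\PP$.
We compute the outer perverse pieces by a twisted form of the Macdonald formula of \cite{MY,MS}.
The middle piece is then recovered from $\chi(\PP)$ and from the symmetry behind the identity of perverse and Hodge numbers \cite{SY}.

\medskip

Let $\V$ be the local system of rank $2d$ formed by the anti-invariant parts of $H^1(C,\Q)$, over the smooth curves of $\pi^*|-K|\cong\P^d$.
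Intersection complexes are normalized to start in degree $0$.

\begin{lm}\label{ngo}
The complex $R\supp_*\Q_\PP$ is the direct sum of $\bigoplus_kIC(\wedge^k\V)[-k]$ and of skyscraper sheaves placed in degree $2d$.
\end{lm}

\begin{proof}
By Corollary \ref{orb}, $\PP$ is rationally smooth, and by Section 2 its fibers have dimension $d$.
The identity components of $\ker(1+\tau^*)\subset\Pic^0(C)$ form a smooth group scheme acting on $\PP$.
It has affine stabilizers and a polarizable Tate module, as the relative Jacobian does.
Its abelian part at $C$ has dimension $p(C')$, so it is $\delta$-regular by Lemma \ref{severi}.

Ng\^o's support theorem therefore applies (\cite{Ng}; for singular total spaces see Section 3 \cite{MM}).
It says that a support $Z\ne\P^d$ has $\dim Z=p$ at its generic point, and that the fiber over this point has at least two components of dimension $d$.
We show that this is impossible if $p>0$.

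By Lemma \ref{severi} the curve $C$ is nodal.
The fixed sheaves which fail to be locally free exactly on a set $I$ of nodes form a locus of dimension at most $d-|I/\tau|$.
A fixed line bundle has multidegree zero, by Lemma \ref{split}.
So it suffices to prove that $\ker(1+\tau^*)\subset\Pic^0(C)$ is connected.

Since $p>0$, every component of $\tilde C\to\tilde C'$ is ramified.
So the kernel on $J(\tilde C)$ is connected, and $(1-\tau^*)\Pic^0(C)$ surjects onto it.
It remains to consider the torus part of $\Pic^0(C)$.
Each tangency with $B$ gives a factor $\C^*$ on which $\tau$ acts by inversion.
The nodes of $C'$ give pairs of gluing parameters $(x_i,y_i)$ exchanged by $\tau$, and the kernel is defined by $\prod x_iy_i=1$. This is connected too.

Thus the other supports are points.
They sit in degree $2d$ by duality, since the fibers have no cohomology above that degree.
\end{proof}

Let $\KK_k$ be the intersection complex on $Y^{[k]}$ of the rank one local system defined by $\sqrt{\Nm b}$.
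In particular $H^*(Y,\KK_1)=T$, placed in degree $2$.

\begin{lm}\label{hilb}
There are isomorphisms of Hodge structures
\begin{align*}
H^*(Y^{[2]},\KK_2)&\cong\Sym^2T\oplus H^*(Y)(-1),\\
H^*(Y^{[3]},\KK_3)&\cong\Sym^3T\oplus\big(T\otimes H^*(Y)\big)(-1)\oplus T(-2),
\end{align*}
where the degree equals the weight.
\end{lm}

\begin{proof}
We first find the stalks of $\KK_k$ at a subscheme $\xi$ supported at one point of $B$, in local coordinates $x,y$ with $b=y$.
\begin{itemize}
\item[$a)$] If $\xi\cap B$ has length one, then $\Nm b$ is a local coordinate and the stalk is zero.
\item[$b)$] If $\xi$ is curvilinear and $\xi\cap B$ has length two, the nearby ideals are $(g(x),y-h(x))$.
The resultant $\Nm b$ of $g$ and $h$ has the normal form $w_1^2-w_2^2w_3$; for $k=3$ one reduces $g$ modulo the quadratic $h$.
The double cover is $w_0w_0'=w_2^2w_3$ times a smooth factor.
Blowing up $(w_0,w_3)$ gives a small map from an orbifold, with fiber $\P^1$.
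So the stalk is $\Q[-2]$.
\item[$c)$] If $k$ is odd, $\KK_k$ has monodromy $-1$ along the circle action rotating $y$.
So its cohomology vanishes on every invariant compact subvariety.
This applies to the punctual Hilbert scheme, and to the remaining ideals $(x,y)^2$ and $(y,x^3)$.
\end{itemize}
Now apply the decomposition theorem to the Hilbert--Chow morphism.
Away from $B$ the summands are those of \cite{GS}, and their intermediate extensions give the right-hand sides.
By the local product structure and induction on $k$, any further summand would be supported on cycles $k\cdot x$ with $x\in B$.
For $k=3$ the whole stalk there is zero, by $c)$.
For $k=2$ it is $\Q[-2]$, by $a)$ and $b)$, and this is accounted for by the diagonal summand.
\end{proof}

\begin{lm}\label{macd}
For $0\le k<d$ there is an isomorphism of Hodge structures
$$H^{*}\big(\P^d,IC(\wedge^k\V)[-k]\big)\cong H^*(Y^{[k]},\KK_k)\otimes H^*(\P^{d-k}).$$
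\end{lm}

\begin{proof}
Let $\HH=\{(\xi,C'):\xi\subset C'\}\subset Y^{[k]}\times\P^d$, and let $\KK$ be the pullback of $\KK_k$ to $\HH$.
We show that both sides equal $H^*(\HH,\KK)$.
\begin{itemize}
\item[$i)$] \emph{The projection to $Y^{[k]}$.}
It is a $\P^{d-k}$-bundle, except when $d=4$ and $k=3$.
In that case the fiber jumps to $\P^2$ over $E^{[3]}$, for each line $E$.
Since $E$ is transversal to $B$ and $\pi^{-1}(E)$ is rational, $a)$ gives $H^*(E^{[3]},\KK_3)=\wedge^3H^1(E,\KK_1)=0$.
Hence $H^*(\HH,\KK)$ is the right-hand side.

\item[$ii)$] \emph{$\HH$ is smooth and $\KK$ is an intersection complex.}
Only the points $\xi\subset E\subset C'=E+D$ of the exceptional case need a proof.
Smoothness follows if $H^0(-K)\oplus T_\xi Y^{[3]}\to H^0(\xi,-K)$ is onto.
Moving $\xi$ normally to $E$ reduces the target to $H^0(\xi\cap D,-K)$.
As $C'$ is reduced, $\xi\cap D$ has length at most $2$, so $H^0(-K)$ surjects onto this space.

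Near such a point, $\Nm b$ is a unit times a product of at most two functions, which are independent coordinates already on $E^{[3]}$.
So $\KK$ is the extension by zero across a normal crossing divisor with monodromies $-1$, which is an intersection complex.

\item[$iii)$] \emph{The projection to $\P^d$.}
The direct image of $\KK$ is semisimple and self-dual up to shift, and generically it equals $\wedge^k\V[-k]$.
By duality, a support of codimension $c>0$ would give cohomology in some degree $\ge k+c$ at its generic point.

Fix $C'$ and put $\Sigma=\mathrm{Sing}(C')\cup(B\cap C')$.
Stratify the fiber by the lengths of $\xi$ at the points of $\Sigma$.
By Lemma \ref{split}, a factor $\Sym^m(C'-\Sigma)$ has compactly supported cohomology only in degree $m$.
A punctual factor of length $m\le2$ has cohomology in degrees at most $m$, by $a)$ and $b)$.
For $m=3$ the degrees are at most $4$: on $B$, only the ideals $(y-\lambda x^2,x^3)$ with $\lambda\ne0$ contribute.
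Degree $4$ requires a triple point of $C'$, or a singular point on $B$.

So the fiber has no cohomology above degree $k+1$, and degree $k+1$ occurs only in codimension at least $2$.
Hence the direct image is $IC(\wedge^k\V)[-k]$.\qedhere
\end{itemize}
\end{proof}

Lemmas \ref{ngo}--\ref{macd} give $H^2(\PP,\Q)=T\oplus\Q(-1)^2$.
The orbifold $\PP$ is irreducible symplectic \cite{BCG}, so the Looijenga--Lunts--Verbitsky theorem holds for it, by the orbifold version of Theorem 1.1 proved in \cite{Ti}.
Namely, let $V$ be the sum of $H^2(\PP,\Q)$ and a hyperbolic plane, so that $\dim V=16+d$.
The Lefschetz operators and their duals generate an action of $\mathfrak{so}(V)$ on $H^*(\PP,\Q)$, and this action determines the grading and the Hodge structure.

\begin{thm}\label{hodge}
As a representation of $\mathfrak{so}(V)$,
$$H^*(\PP,\Q)\cong\begin{cases}
\Sym^3V\oplus V^{\oplus6}\oplus\Q^{\oplus155}&\text{if }d=3,\\
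\Sym^4V\oplus(\Sym^2V)^{\oplus5}\oplus\wedge^2V\oplus\Q^{\oplus665}&\text{if }d=4.
\end{cases}$$
\end{thm}

\begin{proof}
Write $V=T\oplus(\Q^2\otimes\Q^2)$, where the two factors are acted on by two copies of $\mathfrak{sl}_2$.
The class $\ell=\supp^*\OO(1)$ is isotropic, so we may take the cup product with $\ell$ as the nilpotent element of the first copy.
The degree operator is the sum of the two Cartan elements.
By the hard Lefschetz theorem on $\P^d$, the weight $k-d$ space of the second copy is isomorphic, as a graded Hodge structure, to the cohomology of the $k$-th perverse summand.
For $k<d$ this is given by Lemma \ref{macd}.
Since $T$ has Hodge group $SO(T)$, this Hodge structure determines the weight space as a representation of $\mathfrak{so}(T)\times\mathfrak{sl}_2$.

Let $[m]$ be the irreducible $m$-dimensional representation of the first copy, so that $H^*(Y)=[3]+(9-d)$.
The weight spaces for $k=0,1,2,3$, as far as $k<d$, are
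\begin{gather*}
[d+1],\qquad [d]\,T,\qquad [d-1]\big(\Sym^2T+[3]+9-d\big),\\
[d-2]\big(\Sym^3T+[3]\,T+(10-d)\,T\big).
\end{gather*}
The stated representations have the same weight spaces for $k=0,1$.
For $d=3$, $k=2$ they give $[2]\Sym^2T+[3][2]+6[2]$.
For $d=4$ and $k=2,3$ they give
$$[3]\Sym^2T+[4][2]+5[3]+1,\qquad[2]\Sym^3T+[3][2]\,T+6[2]\,T.$$
These also agree, because $[4][2]+1=[3][3]$.

Hence the difference between the characters of the two sides is invariant under the Weyl group of $\mathfrak{so}(V)$, and is supported on a hyperplane.
The orbit of a non-zero weight spans the whole weight space, so the difference is a multiple of the trivial character.
In particular there is no odd cohomology.
The stated representations have dimensions $1330+114+155=1599$ and $8855+1050+190+665=10760$.
By Theorem \ref{euler} the multiple is zero.
\end{proof}

Writing $M=H^2(\PP,\Q)$ and omitting Tate twists, the theorem reads
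\begin{align*}
d=3:\quad&H^4=\Sym^2M\oplus\Q^7,\quad H^6=\Sym^3M\oplus M^7\oplus\Q^{155};\\
d=4:\quad&H^4=\Sym^2M\oplus\Q^6,\quad H^6=\Sym^3M\oplus M^7,\\
&H^8=\Sym^4M\oplus(\Sym^2M)^6\oplus\wedge^2M\oplus\Q^{672}.
\end{align*}
As $M$ has Hodge numbers $(1,12+d,1)$, this gives the numbers in the Introduction.

\begin{remark}
We have not used Theorem 4.5 \cite{M}, according to which the map $S^{[3]}\dashrightarrow\PP$, $\xi\mapsto\xi-\tau\xi$, has degree $2$.
Its degree is in fact $32$.
For a smooth curve $C$ with Prym variety $P$, the kernel of $1-\tau^*$ on $J(C)$ is $\pi^*J(C')+P[2]$.
It has $2^6/4=16$ components, and a generic translate of each meets the theta divisor in two points.
\end{remark}

\end{document}
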